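\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{known}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\len}{length}

\title[Freeness of the adjoint bundle in positive characteristic]
{On freeness of the adjoint bundle on a normal surface in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Reider-type theorem for all normal projective surfaces in
characteristic $p$. At an $F$-pure point the optimal threshold for $D^2$ is four
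times the $F$-signature. Above it, a base point lies on a curve of small degree,
or on a curve which satisfies a sharp inequality involving $p$. At a singularity
which is not $F$-pure, no threshold exists.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$, and $q$
denotes a power of $p$, possibly $1$. Surfaces are projective, divisors are Weil
divisors, and intersection numbers are those of Mumford.

In characteristic $0$, Reider's theorem [R] on the base points of $|K_Y+D|$ was
carried over to normal surfaces by Sakai [Sa]. Kawachi obtained the following local
form in [K]. His constant $\delta$ is $4$ at a smooth point, at most $2$ at a log
terminal singular point, and $0$ at any other point.

\begin{known}[Kawachi, characteristic $0$]
Suppose that $D$ is nef on a normal surface $Y$, that $K_Y+D$ is Cartier, and that
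$D^2>\delta$. Then a base point $x$ of $|K_Y+D|$ lies on an effective divisor $E$ with
\[
0\le DE<\tfrac12\delta,\qquad DE-\tfrac14\delta\le E^2\le\frac{(DE)^2}{D^2},
\qquad E^2<0\ \text{ if }DE=0 .
\]
\end{known}

This was refined by Kawachi--Ma\c sek [KM] and Langer [La1], [La2]. For example,
Langer's threshold at a cyclic quotient singularity of order $n$ is $4/n$; see
[Kak, \S5].

In characteristic $p$, Reider's theorem holds on smooth surfaces which are neither of
general type nor quasi-elliptic of Kodaira dimension one ([SB], [Te]). In general it
fails: for every $m$, Gu, Zhang and Zhang [GZZ] found a smooth surface with an ample
divisor $A$ such that $|K+mA|$ is not free. The known Reider-type theorems for
arbitrary surfaces therefore have a global hypothesis. Larsen--Tenie [LT] and
Ye--Zhu [YZ] require $D^2$ to exceed a constant depending on the whole surface.
Enokizono proved the following in [En].

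\begin{known}[Enokizono]
Suppose that the singularities of $Y$ have geometric genus at most $3$, that $D$ is
nef and that $K_Y+D$ is Cartier. Then $|K_Y+D|$ is free if $D^2>4$, $DC\ge2$ for all
curves $C$, and $\dim|D|\ge\dim H^1(\cO_Y)_n+3$, where $H^1(\cO_Y)_n$ is the
Frobenius nilpotent part.
\end{known}

There are also criteria which require a large Seshadri constant ([MS], [Mu]). Our aim
is a theorem whose only hypotheses are those of Kawachi's theorem and a condition on
the singularity at $x$. We need three invariants.

Let $R=\cO_{Y,x}$ and let $s(x)$ be its $F$-signature. ``$F$-regular'' means strongly
$F$-regular. By [LMM], $x$ is $F$-regular if and only if $\widehat R=k[[u,v]]^G$ for a
finite linearly reductive group scheme $G\subset GL_2$ acting freely outside the
origin. In that case $s(x)=1/|G|$ and the class group of $R$ is finite. Otherwise
$s(x)=0$ by [AL]. We put
\[
\delta_x=4s(x)=
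\begin{cases}
4,& x\text{ is smooth},\\
4/|G|,& x\text{ is }F\text{-regular},\\
0,& x\text{ is not }F\text{-regular}.
\end{cases}
\]
So $\delta_x=4/(n+1)$ for type $A_n$, and $\delta_x=1/30$ for type $E_8$ when $p\ge7$.
Kawachi's constant is $2$ for both types.

Let $C=\{f=0\}$ be an irreducible curve through a smooth point $x$. We write
$\kappa_x(C)$ for the intersection number at $x$ of $C$ with a general polar
$af_u+bf_v=0$. It is zero exactly when $C$ is smooth at $x$. In \S1 we extend this
definition to $F$-regular points.

Finally, for a nef and big $D$, let $\tau$ be the infimum of the numbers $t$ such that
the rational curves $C$ with $DC\le t$ are Zariski dense in $Y$. We put $\tau=\infty$
if there is no such $t$, and
\[
\beta=\frac{K_YD}{D^2}+\frac3\tau .
\]

\begin{theorem}
Let $D$ be a nef divisor on a normal surface $Y$. Let $x$ be a point at which $K_Y+D$
is Cartier, assume $D^2>\delta_x$, and put $c=\sqrt{1-\delta_x/D^2}$. Suppose that $x$
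is a base point of $|K_Y+D|$. If $x$ is $F$-pure, then $x$ is $F$-regular and the
following hold.
\begin{enumerate}
\item There are $q$ and an effective $\Q$-divisor $E$ through $x$ such that
\[
qE\text{ is integral and }R\to R(qE)^{1/q}\text{ does not split},\tag{$*$}
\]
\[
0\le DE\le\frac{\delta_x}{2(1+c)}<\tfrac12\delta_x,\qquad
DE-\tfrac14\delta_x\le E^2\le\frac{(DE)^2}{D^2},\qquad E^2<0\ \text{ if }DE=0 .
\]
\item Some irreducible component $C$ of $E$ through $x$ satisfies
\[
DC<\tfrac12\delta_x\qquad\text{or}\qquad \kappa_x(C)-C^2\ge p\,c\,DC .
\]
\item We can choose $q$ so that $q=1$ or $(q-1)c\le\beta$.
\end{enumerate}
If $x$ is not $F$-pure, then $p-1\le\beta$.
\end{theorem}

For $q=1$, condition $(*)$ says that $E$ is an integral divisor through $x$. At a
smooth point it says that the equation of $qE$ lies in $(u^q,v^q)$, so that
$\mult_xE\ge1$. By the theorem, an $F$-pure point which is not $F$-regular is never a
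base point when $D$ is nef and big.

The examples in the Appendix show that $\delta_x$ is optimal for every $F$-regular
singularity, that the factor $pc$ in (2) is optimal for every $p$, and that equality
occurs in (3) for every $q>1$. In particular $E$ cannot be made integral in general.
In these examples $K_Y+D$ is Cartier at $x$, but not necessarily everywhere.

In characteristic $0$, a sufficiently bad singularity is never a base point. In
characteristic $p$ this fails for every singularity which is not $F$-pure, so the
hypothesis of Theorem 1 cannot be weakened.

\begin{theorem}
Let $x_0$ be a normal surface singularity which is not $F$-pure, and let $m$ be a
positive integer. Then there are a normal surface $Y$, smooth outside one point $x$
formally isomorphic to $x_0$, and a nef divisor $D$ with the following properties.
The divisor $K_Y+D$ is Cartier, $D^2\ge m^2$, $DC\ge m\mult_xC$ for every curve $C$
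through $x$, and $x$ is a base point of $|K_Y+D|$.
\end{theorem}

Theorem 1 has the following consequences. The first one locates all counterexamples
to Fujita's freeness conjecture on smooth surfaces.

\begin{corollary}
Suppose that $Y$ has only Gorenstein $F$-pure singularities. Let $A$ be an ample
Cartier divisor and let $t\ge3$ be an integer. Then each base point $x$ of $|K_Y+tA|$
lies on an irreducible curve $C$ with $\kappa_x(C)-C^2\ge p\sqrt{t^2-4}\,AC$.
\end{corollary}

In the next two statements $D$ is nef, $K_Y+D$ is Cartier at $x$, and $D^2>\delta_x$.

\begin{corollary}
Suppose that $x$ is $F$-regular. If every irreducible curve $C$ through $x$ satisfies
$DC\ge\frac12\delta_x$ and $\kappa_x(C)-C^2<p\,c\,DC$, then $|K_Y+D|$ is free at $x$.
\end{corollary}

\begin{corollary}
If $(p-1)c>\beta$, then the conclusion of Kawachi's theorem holds at $x$, with an
integral divisor $E$ and with $\delta=4s(x)$. No condition on the singularities of $Y$
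is needed.
\end{corollary}

In \S1 we study polar divisors of Frobenius powers of the cohomology class attached to
a base point. In \S2 we prove the three parts of Theorem 1 in turn, and then
Theorem 2.

Several ideas come from earlier work. Making Reider's extension unstable by Frobenius
pull-back is due to Shepherd-Barron [SB]; we replace the vector bundle by a dimension
count, which brings in the $F$-signature. The proof of (3) follows the use of
inseparable covers in [SB] and [Ko, II.6]. Proposition 2 is in the spirit of Monsky's
bound for syzygy gaps [Mo]. The cover in the proof of Theorem 2 is modelled on the
separable covers of Sannai and Singh [SS].

\section*{\S1 Preliminaries}

Let $f\colon X\to Y$ be a resolution. Let $W$ be a $\Q$-divisor and $C$ an irreducible
curve not in its support. We write $(W\cdot C)_y$ for the part over $y$ of the
intersection of $f^*W$ with the strict transform of $C$. These numbers add up to $WC$,
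and $(W\cdot C)_y\ge0$ if $W$ is effective near $y$. If $W=\dv h$, then $(W\cdot C)_y$
is the sum of the orders of $h|_C$ on the branches of $C$ at $y$.

\begin{lemma}
We have $\chi(\cO_Y(A))=\frac12A(A-K_Y)+O(1)$, uniformly in the divisor $A$. If $D$ is
nef and $A=nD$ or $A=K_Y+nD$, then $h^0(A)=\frac12n^2D^2+O(n)$ and $h^1(A)=O(n)$ as
$n\to\infty$.
\end{lemma}

\begin{proof}
Put $A'=\lfloor f^*A\rfloor$, so that $f_*\cO_X(A')=\cO_Y(A)$. The exceptional
$\Q$-divisor $f^*A-A'$ takes finitely many values. So the degrees of $A'$ on the
exceptional curves are bounded. The theorem on formal functions, applied to the
multiples of an exceptional divisor $Z$ with $-Z$ relatively ample, then bounds the
length of $R^1f_*\cO_X(A')$. Riemann--Roch on $X$ gives the first assertion.

In the second, $A'$ differs from a multiple of a fixed nef divisor by one of finitely
many divisors. Hence $h^i(X,A')=O(n)$ for $i>0$ by asymptotic Riemann--Roch
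[Ko, VI.2.15]. Now use $H^0(Y,A)=H^0(X,A')$ and $H^1(Y,A)\subset H^1(X,A')$.
\end{proof}

Let $I_q\subset R$ be the ideal of those $g$ for which the map $R\to R^{1/q}$,
$1\mapsto g^{1/q}$, does not split. The point $x$ is $F$-pure if $I_q\ne R$ for all
$q$, and $F$-regular if $\bigcap I_q=0$. We have $s(x)=\lim\len(R/I_q)/q^2$; see [Tu].

Put $U=Y\setminus\{x\}$. Since $\cO(A)$ has depth two, there is an exact sequence
\begin{equation}\label{seq}
0\to H^1(Y,A)\to H^1(U,A)\to H^2_x(A)\to H^2(Y,A).\tag{1.1}
\end{equation}
Local duality gives a non-degenerate pairing
$\langle\ ,\ \rangle\colon H^2_x(A)\times\cO(K_Y-A)_x\to k$. By Serre duality, an element of
$H^2_x(A)$ comes from $H^1(U,A)$ if and only if it pairs to zero with $H^0(Y,K_Y-A)$.

Suppose that $K_Y+D$ is Cartier at $x$. Then $\cO(-D)_x\cong\omega_R$, so $H^2_x(-D)$
is the injective hull of the residue field. Let $\zeta$ generate its socle. The
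functional $\langle\zeta,\ \rangle$ is evaluation at $x$, up to a non-zero scalar. This
proves the next lemma.

\begin{lemma}
The point $x$ is a base point of $|K_Y+D|$ if and only if $\zeta$ is the image of a
class $\eta\in H^1(U,-D)$.\qed
\end{lemma}

Taking $q$-th powers gives $\zeta^q\in H^2_x(-qD)$. A map from $R$ to a finite module
splits if and only if it remains injective after tensoring with the injective hull.
The tensor product of $H^2_x(-D)$ with $R(A)^{1/q}$ is $H^2_x(A-qD)^{1/q}$. Therefore,
for $g\in R(A)$,
\begin{equation}\label{split}
R\to R(A)^{1/q},\ 1\mapsto g^{1/q},\ \text{ splits}
\iff g\zeta^q\ne0\ \text{ in }H^2_x(A-qD).\tag{1.2}
\end{equation}
In particular $I_q$ is the annihilator of $\zeta^q$.

In the rest of this section $x$ is a base point. We represent $\eta$ by a cocycle
$(\eta_{ij})$ on a finite affine cover $(U_i)$ of $U$.

\begin{definition}
A \emph{primitive of level $q$} is a family of rational functions $\varphi_i$ with
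$\varphi_i-\varphi_j=\eta_{ij}^q$. Its \emph{polar divisor} is the smallest effective
$\Q$-divisor $E$ such that $\dv\varphi_i\ge q(D-E)$ on $U_i$ for all $i$.
\end{definition}

The divisor $qE$ is integral. For a power $Q\ge q$ of $p$, the functions
$\psi_i=\varphi_i^{Q/q}$ form a primitive of level $Q$ with the same polar divisor.
Write $d_\Gamma$ and $e_\Gamma$ for the coefficients of a curve $\Gamma$ in $D$ and
$E$. Since $\eta_{ij}^q$ is a section of $\cO(-qD)$, we have
\begin{equation}\label{exact}
\ord_C\varphi_i=q(d_C-e_C)\quad\text{whenever $e_C>0$ and $C$ meets $U_i$}.\tag{1.3}
\end{equation}

\begin{proposition}
The polar divisor of a primitive of level $q$ satisfies $(*)$ and $(D-E)E\le s(x)$.
\end{proposition}

\begin{proof}
The class $\eta^q$ vanishes in $H^1(U,qE-qD)$, so $\zeta^q$ vanishes in
$H^2_x(qE-qD)$. This is $(*)$, by \eqref{split}. The same holds at each level
$Q\ge q$, and so $R(-QE)\subset I_Q$.

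Let $\mathcal I\subset\cO_Y$ be the ideal which is trivial on $U$ and has stalk $I_Q$
at $x$. The $\psi_i$ define a section over $U$ of $\mathcal G=\cO(QE-QD)/\cO(-QD)$.
Multiplication by it extends to a map $\mathcal I\to\mathcal G$ on $Y$. Indeed, let $g$
be a section of $\mathcal I$ on an affine neighbourhood $V$ of $x$. Then $g\eta^Q=0$ in
$H^1(V\setminus x,-QD)=H^2_x(-QD)$. So, after subtracting sections of $\cO(-QD)$, the
$g\psi_i$ glue to a section of $\cO(QE-QD)$ on $V\setminus x$. This section extends to
$V$ and is unique modulo $\cO(-QD)$.

By \eqref{exact}, the map $\mathcal I\to\mathcal G$ has kernel $\cO(-QE)$ and a cokernel of
finite length. Hence
\[
\chi(\cO_Y)-\len(R/I_Q)-\chi(-QE)\le\chi(QE-QD)-\chi(-QD).
\]
Divide by $Q^2$ and let $Q\to\infty$. Lemma 1 gives
$-s(x)-\frac12E^2\le\frac12E^2-DE$.
\end{proof}

A \emph{Hasse--Schmidt derivation} $\partial$ of $R$ is a $k$-algebra homomorphism
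$R\to R[[T]]$, $h\mapsto\sum\partial_m(h)T^m$, with $\partial_0=\mathrm{id}$. It extends
to $k(Y)$ and preserves the local ring of each curve through $x$. If $m<Q$, then
$\partial_m$ commutes with multiplication by $Q$-th powers.

\begin{definition}
Let $x$ be $F$-regular. Let $C$ be an irreducible curve through $x$ and $t$ a
uniformizer of $\cO_{Y,C}$. We call $\partial$ \emph{transversal} to $C$ if
$\ord_C(\partial_1t)=0$. We put
\[
\kappa(\partial,C)=\bigl((\dv(\partial_1t/t)+C)\cdot C\bigr)_x,\qquad
\kappa_x(C)=\inf_{\partial\text{ transversal}}\kappa(\partial,C).
\]
\end{definition}

A change of $t$ multiplies $\partial_1t/t$ by a function which restricts to $1$ on $C$,
so these numbers do not depend on $t$. A transversal $\partial$ exists. To see this,
take $t,u\in R$ which are \'etale coordinates at the generic point of $C$. By Hensel's
lemma, $t\mapsto t+J^2T$, $u\mapsto u$ extends to $R$, where $J$ is a Jacobian minor of
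$R$ over $k[t,u]$ which is non-zero on $C$. At a smooth point every derivation occurs
as $\partial_1$, so we recover the definition in the Introduction.

\begin{lemma}
Let $m$ be a power of $p$, let $\Gamma$ be an irreducible curve through $x$ with
uniformizer $t$, and let $0\ne h\in R$ have order $n$ along $\Gamma$. Then
$\ord_\Gamma(\partial_mh/h)\ge-\min(m,n)$. If $n>0$ and $m$ is the largest power of $p$
dividing $n$, then
\[
\ord_\Gamma\Bigl(\frac{\partial_mh}h-\frac nm\Bigl(\frac{\partial_1t}t\Bigr)^m\Bigr)>-m .
\]
\end{lemma}

\begin{proof}
The series $\sum(\partial_ih/h)T^i$ is the product of an element of
$1+T\cO_{Y,\Gamma}[[T]]$ and
\[
\sum_j\binom nj t^{-j}\Bigl(\sum_{i\ge1}\partial_i(t)T^i\Bigr)^j .
\]
Only the terms with $j\le\min(m,n)$ contribute to the coefficient of $T^m$. The term
$j=m$ contributes $\binom nm(\partial_1t/t)^m$, and $\binom nm\equiv n/m\pmod p$ when $m$
divides $n$.
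\end{proof}

It follows that $\kappa_x(C)\ge0$. Indeed, choose $h$ with $\dv h=nC$ near $x$, $n>0$,
and take $m$ as in the lemma. Then $\dv(\partial_mh/h)+mC$ is effective near $x$, and
its local intersection number with $C$ is $m\,\kappa(\partial,C)$.

\begin{proposition}
Let $x$ be $F$-regular and let $C$ be a component of the polar divisor $E$ of a
primitive. Put $g_\Gamma=\min(1/p,e_\Gamma)$. If $x\notin C$, then $(D-E)C\le0$. If
$x\in C$ and $e_C\notin\Z$, then
\[
(D-E)C\le g_C\,\kappa_x(C)+\sum_{\Gamma\ne C}g_\Gamma\,(\Gamma\cdot C)_x .
\]
\end{proposition}

\begin{proof}
For each $U_i$ meeting $C$ put $W_i=\frac1q\dv\varphi_i+E-D$. This $\Q$-divisor is
effective on $U_i$, and by \eqref{exact} it does not contain $C$. The function
$\varphi_i/\varphi_j$ restricts to $1$ on $C$. So $w_y=(W_i\cdot C)_y$ is independent of
$i$, and $w_y\ge0$ for $y\ne x$. Hence
\begin{equation}\label{wx}
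(D-E)C=-W_iC\le-w_x .\tag{1.4}
\end{equation}
This proves the first assertion.

Now let $x\in C$, and let $q_C\ge p$ be the denominator of $e_C$. Fix $\partial$
transversal to $C$. For $Q\ge q$ put $m=Q/q_C$. Then $m<Q$, and $m$ is the largest
power of $p$ dividing $Qe_C$. Choose $h\in R$ with $\dv h=QE+Z$ near $x$, where
$Z=\sum z_\Gamma\Gamma$ is effective and does not contain $C$. The class group of $R$
is finite, so we can take $Z$ from a finite list independent of $Q$. Since
$\psi_i-\psi_j$ is a $Q$-th power, the rational function
\[
\theta=\partial_m(h\psi_i)-\frac{\partial_mh}{h}\,h\psi_i
\]
does not depend on $i$.

Let $\Gamma$ be an irreducible curve through $x$, and compute $\theta$ with a $U_i$
which meets $\Gamma$. We have $\ord_\Gamma(h\psi_i)\ge Qd_\Gamma+z_\Gamma$. The first
term of $\theta$ has order at least $Qd_\Gamma$, because $\partial_m$ commutes with
$Q$-th powers. By Lemma 3, the second has order at least
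$Qd_\Gamma+z_\Gamma-\min(m,Qe_\Gamma+z_\Gamma)\ge Qd_\Gamma-\min(m,Qe_\Gamma)$. Therefore
\[
W'=\dv\theta-QD+\sum_\Gamma\min(m,Qe_\Gamma)\,\Gamma
\]
is effective near $x$.

Along $C$ the second term has order exactly $Qd_C-m$. By Lemma 3, the quotient of
$\theta$ by $(\partial_1t/t)^mh\psi_i$ restricts to a non-zero constant on $C$. So $W'$
does not contain $C$, and
\[
0\le(W'\cdot C)_x=m\,\kappa(\partial,C)+(Z\cdot C)_x+Qw_x
+\sum_{\Gamma\ne C}\min(m,Qe_\Gamma)(\Gamma\cdot C)_x .
\]
Divide by $Q$, let $Q\to\infty$ and use \eqref{wx}. We obtain
\[
(D-E)C\le\frac{\kappa(\partial,C)}{q_C}
+\sum_{\Gamma\ne C}\min\Bigl(\frac1{q_C},e_\Gamma\Bigr)(\Gamma\cdot C)_x .
\]
Since $1/q_C\le g_C\le1/p$ and $\kappa(\partial,C)\ge0$, the proposition follows.
\end{proof}

\section*{\S2 Main result}

In subsections 1--3 we prove Theorem 1. So $D$ is nef, $K_Y+D$ is Cartier at $x$,
$D^2>\delta_x$, and $x$ is a base point. We keep the classes $\zeta$ and $\eta$ of \S1.

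\subsection*{1. The divisor $E$}
Here $x$ may be any normal point. Let $q$ be large and choose an integer $n=q/2+O(1)$.
If $x$ is $F$-regular, we choose it so that $nD$ is Cartier at $x$. Put $A_1=nD$ and
$A_2=K_Y+(q-n)D$, and consider the pairing
\[
b\colon\cO(A_1)_x\times\cO(A_2)_x\to k,\qquad b(g,h)=\langle\zeta^q,gh\rangle .
\]
By local duality, its kernel in $\cO(A_l)_x$ consists of those $g$ with $g\zeta^q=0$
in $H^2_x(A_l-qD)$. We claim that the rank $\rho$ of $b$ satisfies
\[
\rho\le s(x)q^2+o(q^2).
\]
If $x$ is $F$-regular, then $\rho=\len(R/I_q)$. If not, there is a system of parameters
$g_0,g_1$ with $g_0\in\bigcap I_q$. Both $g_0$ and $g_1^q$ annihilate $\zeta^q$. Since
$\cO(A_1)_x$ is Cohen--Macaulay of rank one, we get $\rho\le q\len R/(g_0,g_1)$. This
proves the claim.

The class $\zeta^q$ comes from $\eta^q$, so $b$ vanishes on
$H^0(Y,A_1)\times H^0(Y,A_2)$. Modulo the kernels, these spaces are therefore orthogonal
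in a perfect pairing of rank $\rho$, and one of them has dimension at most $\rho/2$. By
Lemma 1, for $l=1$ or $l=2$,
\[
\dim\{g\in H^0(Y,A_l)\mid g\zeta^q=0\}\ge\tfrac18(D^2-\delta_x)q^2-o(q^2).
\]
By \eqref{seq}, the map $g\mapsto g\eta^q$ sends this space to $H^1(Y,A_l-qD)$. The
target is dual to $H^1(Y,A_{3-l})$, so it has dimension $O(q)$. Hence for large $q$
there is a non-zero $g\in H^0(Y,A_l)$ with $g\eta^q=0$.

Write $g\eta_{ij}^q=a_i-a_j$ with $a_i\in H^0(U_i,A_l-qD)$. Then $\varphi_i=a_i/g$ is a
primitive, and its polar divisor satisfies $qE\le A_l+\dv g$. Since $D$ is nef, the
number $\lambda=DE/D^2$ satisfies $0\le\lambda\le\frac12+O(1/q)$. Proposition 1 and the
Hodge index theorem give
\begin{equation}\label{hodge}
DE-\tfrac14\delta_x\le E^2\le\frac{(DE)^2}{D^2}.\tag{2.1}
\end{equation}
Thus $4\lambda(1-\lambda)\le\delta_x/D^2$, that is, $|1-2\lambda|\ge c$. For large $q$
this forces $1-2\lambda\ge c$, so
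\begin{equation}\label{deg}
DE\le\frac{1-c}2D^2=\frac{\delta_x}{2(1+c)}.\tag{2.2}
\end{equation}
If $DE=0$ and $E\ne0$, then $E^2<0$ by the Hodge index theorem. So \eqref{hodge} and
\eqref{deg} show that $E=0$ when $\delta_x=0$.

Suppose that $x$ is $F$-pure. Then $(*)$ implies that $E$ passes through $x$. Hence
$\delta_x>0$, the point $x$ is $F$-regular, and (1) holds.

\subsection*{2. The curve $C$}
Let $x$ be $F$-regular. Assume that $DC\ge\frac12\delta_x$ for every component $C$ of
$E$ through $x$. Since $DE<\frac12\delta_x$, these components have $0<e_C<1$. Put
\[
E'=E+\sum_{\Gamma\ni x}g_\Gamma\Gamma=\sum e'_\Gamma\Gamma ,
\]
so that $E\le E'\le2E$. For a component $C$ of $E$, Proposition 2 gives
\[
(D-E')C\le
\begin{cases}
g_C\,(\kappa_x(C)-C^2),&x\in C,\\
0,&x\notin C.
\end{cases}
\]
By \eqref{deg} we have $DE'\le(1-c)D^2$, so $E'^2\le(DE')^2/D^2\le(1-c)DE'$. Therefore
\[
\sum_{C\ni x}e'_C\,c\,DC\le c\,DE'\le(D-E')E'\le\sum_{C\ni x}e'_C\,g_C\,(\kappa_x(C)-C^2).
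\]
So some component $C$ through $x$ has $g_C(\kappa_x(C)-C^2)\ge c\,DC>0$. Since
$g_C\le1/p$, this proves (2).

\subsection*{3. The denominator}
Here $x$ may again be any normal point. If $q>1$ and one $\varphi_i$ is a $p$-th power,
then all of them are. Their roots form a primitive of level $q/p$ with the same polar
divisor. So we may assume that $q=1$ or that no $\varphi_i$ is a $p$-th power. If $x$
is not $F$-pure, then $c=1$ and $E=0$, so $(*)$ forces $q>1$. Thus the remaining
assertions of Theorem 1 follow once we prove $(q-1)c\le\beta$ for $q>1$.

The rational $1$-form $d\varphi=d\varphi_i$ is non-zero and independent of $i$. Let $t$
be a uniformizer along a curve $\Gamma$ which meets $U_i$. The function
$t^{-qd_\Gamma}\varphi_i$ is regular along $\Gamma$, or has a pole of order $a$ with
$1\le a\le qe_\Gamma$. Its differential $t^{-qd_\Gamma}d\varphi$ is then regular, or has
a pole of order at most $a+1\le2qe_\Gamma$. Hence
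\[
\dv(d\varphi)\ge q(D-2E).
\]

Let $\pi\colon Y_1\to Y$ be the normalization in $k(Y)(\varphi_i^{1/p})$. The foliation
$\mathcal F=\ker d\varphi$ has $c_1(\mathcal F)=\dv(d\varphi)-K_Y$. For its quotient
$\pi'\colon Y\to Y/\mathcal F$, the formula of Rudakov and Shafarevich [RS] reads
$K_Y\sim\pi'^*K_{Y/\mathcal F}+(p-1)c_1(\mathcal F)$. Since $\pi'\pi$ is the Frobenius
morphism of $Y_1$, we get
\[
K_{Y_1}\equiv\pi^*\bigl(K_Y-(1-\tfrac1p)\dv(d\varphi)\bigr)
\le\pi^*\bigl(K_Y-(q-\tfrac qp)(D-2E)\bigr).
\]
On $Y_1$ the functions $\varphi_i^{1/p}$ are not $p$-th powers. They differ by
$(q/p)$-th powers, and $\dv\varphi_i^{1/p}\ge\frac qp\pi^*(D-E)$ over $U_i$. So we can
repeat the argument until the level is $1$. We arrive at a normal surface $Z$, finite of
degree $q$ over $Y$. The pull-back of $K_Y-(q-1)(D-2E)$ is numerically equivalent to
$K_Z$ plus an effective $\Q$-divisor. Let $S$ be a resolution of $Z$ and $H$ the
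pull-back of $D$ to $S$. By \eqref{deg},
\begin{equation}\label{KS}
K_SH\le q\bigl(K_YD-(q-1)cD^2\bigr),\qquad H^2=qD^2.\tag{2.3}
\end{equation}

We claim that $K_S+\mu H$ is pseudo-effective for $\mu>3/\tau$. If not, run the minimal
model program for $K_S+\mu H$. The divisor $H$ and its images are nef, so every
birational step contracts a $(-1)$-curve. The program ends with a $\PP^1$-bundle or
with $\PP^2$, and $K_S+\mu H$ is negative on the pull-back $F$ of a general fibre or
line. Then $HF<3/\mu<\tau$. The images of these rational curves are dense in $Y$, which
contradicts the definition of $\tau$.

Hence $K_SH\ge-(3/\tau)H^2$. With \eqref{KS} this gives $(q-1)c\le\beta$, and Theorem 1
is proved.\qed

\subsection*{4. The case where $x$ is not $F$-pure}
We prove Theorem 2. Realize $x_0$ as the only singular point of a normal surface $Y_0$,
and put $D_0=-K_{Y_0}$. Let $V$ be an affine neighbourhood of $x_0$. Let $\zeta$
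generate the socle of $H^2_{x_0}(-D_0)=H^1(V\setminus x_0,-D_0)$. By \eqref{split},
$\zeta^q=0$ for some $q>1$. Write a cocycle for $\zeta$ as $z_i-z_j$, with rational
functions $z_i$. Then $z_i^q-z_j^q=\varphi_i-\varphi_j$ for local sections $\varphi_i$ of
$\cO(-qD_0)$. So $w=z_i^q-\varphi_i$ is a rational function independent of $i$.

Let $S$ be a normal surface dominating $Y_0$. We call a divisor $A$ on $S$
\emph{admissible} at $y$ if $w-z^q\in\cO(-qA)_y$ for some $z\in k(S)$. This is an open
condition on $y$, and it is preserved by pull-back of Cartier divisors. The function
$z$ is unique modulo $\cO(-A)_y$. So, on an open set $S'$ where $A$ is admissible, these
functions define a section of $k(S)/\cO(-A)$, and hence a class in $H^1(S',-A)$. If $S'$
is affine, a single $z$ works on all of $S'$. The divisor $D_0$ is admissible on
$V\setminus x_0$, and the class is $\zeta$. We shall construct a divisor which is
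admissible at all points but one.

\emph{Step 1.} Let $f\colon X_0\to Y_0$ be a resolution of $x_0$, and let $Z$ be an
effective exceptional divisor with $-Z$ relatively ample. Put $D_1=f^{-1}_*D_0-nZ$.
Cover $Z$ by finitely many affine open subsets of $f^{-1}V$. They remain affine after
removing $Z$, so a single $z$ works on each of them outside $Z$. Hence, for large $n$,
$D_1$ is admissible at all points of $Z$ and relatively ample.

Let $H$ be a very ample effective divisor on $Y_0$ which misses $x_0$. Add a large
multiple of $H$ to $D_0$ and the same multiple of $f^*H$ to $D_1$, and replace $V$ by
$V\setminus H$. Nothing changes near $x_0$, and now $D_1-mf^*H$ is ample.

\emph{Step 2.} Let $y\ne x_0$ be a point of $Y_0$, and let $V'$ be an affine
neighbourhood of $y$ which misses $x_0$. There is a $z$ such that $w-z^q$ is a section
of $\cO(-qD_0)$ on the affine set $V\cap V'$. Choose a rational function $h$ with
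$\dv h=-D_0$ near $y$, and put $\sigma=h^q(w-z^q)$. No polar curve of $\sigma$ contains
both $x_0$ and $y$. So, after multiplying $h$ by a suitable unit at $y$, we may assume
that $\sigma$ is regular at $x_0$. We can then choose a function $a$ which is a unit at
$x_0$, such that $a$ and $a\sigma$ are regular at $y$. Adjoin to $k(Y_0)$ a root $u$ of
\[
u^q+au=\sigma .
\]
The normalization of $Y_0$ in this field is \'etale over $x_0$. The function $v=au$
satisfies $v^q+a^qv=a^q\sigma$, so it is regular over a neighbourhood of $y$. Moreover
\[
w-(z+u/h)^q=v/h^q .
\]
So the pull-back of $D_0$ is admissible over a neighbourhood of $y$. Finitely many such
neighbourhoods cover $Y_0\setminus x_0$. Let $\pi\colon Y_1\to Y_0$ be the normalization
in a compositum of the corresponding fields. Then $\pi$ is \'etale over $x_0$, and
$\pi^*D_0$ is admissible outside $\pi^{-1}(x_0)$.

\emph{Step 3.} Let $X_1$ be the normalization of $X_0$ in $k(Y_1)$. The morphism
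$X_1\to Y_1$ resolves the points of $\pi^{-1}(x_0)$ and is an isomorphism elsewhere.
Choose $x\in\pi^{-1}(x_0)$, and let $Y'\to Y_1$ be the same modification performed only
at the points other than $x$. Let $D'$ be the push-forward to $Y'$ of the pull-back of
$D_1$ to $X_1$. It is Cartier outside $x$ and equals $\pi^*D_0$ near $x$. Let
$Y\to Y'$ resolve the singular points other than $x$. Let $D$ and $H_Y$ be the
pull-backs of $D'$ and $H$.

Since $Y\to Y_0$ is \'etale at $x$, the divisor $K_Y+D$ is Cartier. By Steps 1 and 2,
$D$ is admissible on $Y\setminus x$. The resulting class in $H^1(Y\setminus x,-D)$ maps
to the pull-back of $\zeta$, which generates the socle of $H^2_x(-D)$. By Lemma 2, $x$
is a base point.

Finally $D-mH_Y$ is nef, because $D_1-mf^*H$ is ample and nefness on surfaces is
preserved by pull-back and by birational push-forward. Hence $D$ is nef, $D^2\ge m^2$,
and $DC\ge mH_YC\ge m\mult_xC$ for every curve $C$ through $x$.\qed

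\begin{proof}[Proof of the corollaries]
Corollary 2 follows from part (2) of Theorem 1. For Corollary 1 take $D=tA$. Then
$DC\ge3>\frac12\delta_x$ and $c\,DC=\sqrt{t^2-\delta_x/A^2}\,AC\ge\sqrt{t^2-4}\,AC$, so (2)
applies again. Under the hypothesis of Corollary 3, Theorem 1 shows that a base point
$x$ is $F$-pure and that we can take $q=1$.
\end{proof}

\section*{Appendix}

\begin{example}[the constant $\delta_x$]
Let $G\subset GL_2$ be the group scheme of an $F$-regular singularity, and let $n=|G|$.
Consider $\pi\colon\PP^2\to Y=\operatorname{Proj}k[u,v]^G[z]$, which has degree $n$.
Let $x$ be the image of the origin, $L$ the reduced curve $z=0$, and $D=-K_Y-L$. The
graded canonical module of $k[u,v]^G$ is $(k[u,v]\,du\wedge dv)^G$, so $\pi^*D$ has
degree $2$. Thus $D$ is ample and $D^2=4/n=\delta_x$. The divisor $K_Y+D=-L$ is Cartier
at $x$ and has no sections.

Let $E$ be an effective $\Q$-divisor satisfying $(*)$, and let $R'$ be the local ring
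of $\PP^2$ at the origin. If $\pi^*E$ had multiplicity less than $1$ there, then
$R'\to R'(q\pi^*E)^{1/q}$ would split. Since $R$ is a direct summand of $R'$, this
would contradict $(*)$. Hence $DE\ge2/n=\frac12\delta_x$. So part (1) of Theorem 1 is
false with any smaller constant in place of $\delta_x$.
\end{example}

\begin{example}[parts (2) and (3)]
Let $r>1$ be a power of $p$, and let $X$ be the blow-up of $\PP^2$ at its $r^2+r+1$
points over $\mathbb F_r$. This surface is a known source of counterexamples to
vanishing theorems; see [CT]. Let $B_P$ be the exceptional curves and $H$ the pull-back
of a general line. The strict transforms $L$ of the $\mathbb F_r$-lines are disjoint
rational curves with $L^2=-r$. Let $f\colon X\to Y$ contract them, put $D=f_*H$, and let
$x$ be a point outside the $\mathbb F_r$-lines. For every $P$,
\[
N:=(r+1)H-\sum B_{P'}\sim rB_P+\sum_{L\ni P}L .
\]
We have $NL=0$, $NB_P=1$ and $N^2=r$. The two expressions show that $N\Gamma\ge r$ for
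every other irreducible curve $\Gamma$ on $X$. Moreover
$f^*D=H+\frac1r\sum L\equiv\frac{r+1}rN$. So $D$ is nef, and
\[
D^2=\frac{(r+1)^2}r>4,\qquad c=\frac{r-1}{r+1},\qquad
\frac{K_YD}{D^2}=\frac{r^2-2r-2}{r+1},\qquad\tau\ge r+1 .
\]
Every curve $C$ through $x$ has $DC\ge r+1$. Since
$\lfloor f^*(K_Y+D)\rfloor=K_X+H$, the system $|K_Y+D|$ is empty, and $x$ is a base
point.

A divisor $E$ as in (1) has $(r+1)/q\le DE\le(r+1)/r$, so $q\ge r$. On the other hand
$\beta\le(r-1)c$. Hence in (3) we have $q=r$ and $(q-1)c=\beta$. For $r=p$, this shows
that the strict inequality in Corollary 3 is needed.

Now let $r=p$. The form $(v^p-v)\,du-(u^p-u)\,dv$ is a section of
$\Omega^1_{\PP^2}(p+2)$. It vanishes exactly at the $\mathbb F_p$-points, and its linear
part at each of them has the form $u\,dv-v\,du$. So it gives an exact sequence of
vector bundles
\[
0\to\cO_X\bigl((p-1)N-\textstyle\sum L\bigr)\to\Omega^1_X\to\cO_X(N-2H)\to0 .
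\]
Let $C$ be an irreducible curve through $x$, with strict transform $\widetilde C$ and
normalization $\nu$. The conormal map $\nu^*\cO_X(-\widetilde C)\to\nu^*\Omega^1_X$
vanishes to total order $\kappa_x(C)$ over $x$. By the exact sequence, every line
subbundle of $\nu^*\Omega^1_X$ has degree at most $(p-1)N\widetilde C$. Therefore
\[
\kappa_x(C)-C^2\le\kappa_x(C)-\widetilde C^2\le(p-1)N\widetilde C=p\,c\,DC .
\]
Since also $DC\ge p+1>\frac12\delta_x$, the second alternative in (2) cannot be omitted,
and its factor $pc$ cannot be increased.
\end{example}

\begin{thebibliography}{LMM}

\bibitem[AL]{AL} I. Aberbach, G. Leuschke, \emph{The $F$-signature and strong
$F$-regularity}, Math. Res. Lett. 10 (2003).

\bibitem[CT]{CT} P. Cascini, H. Tanaka, \emph{Smooth rational surfaces violating
Kawamata--Viehweg vanishing}, Eur. J. Math. 4 (2018).

\bibitem[En]{En} M. Enokizono, \emph{Vanishing theorems and adjoint linear systems on
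normal surfaces in positive characteristic}, arXiv:2104.00197.

\bibitem[GZZ]{GZZ} Y. Gu, L. Zhang, Y. Zhang, \emph{Counterexamples to Fujita's
conjecture on surfaces in positive characteristic}, arXiv:2002.04584.

\bibitem[Kak]{Kak} N. Kakimi, \emph{Freeness of adjoint linear systems on threefolds
with non Gorenstein $\Q$-factorial terminal singularities or some quotient
singularities}, arXiv:math/0101176.

\bibitem[K]{K} T. Kawachi, \emph{On freeness theorem of the adjoint bundle on a normal
surface}, arXiv:alg-geom/9603022.

\bibitem[KM]{KM} T. Kawachi, V. Ma\c sek, \emph{Reider-type theorems on normal
surfaces}, J. Algebraic Geom. 7 (1998).

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer,
1996.

\bibitem[La1]{La1} A. Langer, \emph{Adjoint linear systems on normal surfaces II},
J. Algebraic Geom. 9 (2000).

\bibitem[La2]{La2} A. Langer, \emph{Adjoint linear systems on normal log surfaces},
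Compositio Math. 129 (2001).

\bibitem[LT]{LT} A. Larsen, A. Tenie, \emph{Reider-type theorems on normal surfaces via
Bridgeland stability}, arXiv:2411.09107.

\bibitem[LMM]{LMM} C. Liedtke, G. Martin, Y. Matsumoto, \emph{Linearly reductive
quotient singularities}, arXiv:2102.01067.

\bibitem[Mo]{Mo} P. Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra 303
(2006).

\bibitem[Mu]{Mu} T. Murayama, \emph{Moving Seshadri constants and effective Fujita-type
conjectures}, arXiv:2408.06530.

\bibitem[MS]{MS} M. Musta\c t\u a, K. Schwede, \emph{A Frobenius variant of Seshadri
constants}, arXiv:1203.1081.

\bibitem[R]{R} I. Reider, \emph{Vector bundles of rank 2 and linear systems on
algebraic surfaces}, Ann. of Math. 127 (1988).

\bibitem[RS]{RS} A. N. Rudakov, I. R. Shafarevich, \emph{Inseparable morphisms of
algebraic surfaces}, Math. USSR Izv. 10 (1976).

\bibitem[Sa]{Sa} F. Sakai, \emph{Reider--Serrano's method on normal surfaces}, in
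Algebraic Geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, Springer, 1990.

\bibitem[SS]{SS} A. Sannai, A. K. Singh, \emph{Galois extensions, plus closure, and
maps on local cohomology}, Adv. Math. 229 (2012).

\bibitem[SB]{SB} N. I. Shepherd-Barron, \emph{Unstable vector bundles and linear
systems on surfaces in characteristic $p$}, Invent. Math. 106 (1991).

\bibitem[Te]{Te} H. Terakawa, \emph{The $d$-very ampleness on a projective surface in
positive characteristic}, Pacific J. Math. 187 (1999).

\bibitem[Tu]{Tu} K. Tucker, \emph{$F$-signature exists}, Invent. Math. 190 (2012).

\bibitem[YZ]{YZ} F. Ye, Z. Zhu, \emph{On vanishing theorems and Bogomolov's inequality
on surfaces in positive characteristic}, arXiv:2603.06975.

\end{thebibliography}

\end{document}
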